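\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\col}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}

\begin{document}

\title[Coisometries and noncommutative commutant lifting]
{Coisometries and the description of all solutions in noncommutative
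commutant lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using his theory of free pluriharmonic majorants, Popescu described all
solutions of the generalized noncommutative commutant lifting
({\bf GNCL}) problem in terms of Schur functions on the noncommutative
ball. We give a short and direct proof of this theorem. Once its
denominator is cleared, the formula for the solutions becomes a linear
equation for the Schur function, and we solve this equation by comparing
two coisometries built from the given solution. The only tools are square
roots, orthogonal projections, and geometric series.

We also recover the one-to-one parametrization in the noncommutative
commutant lifting theorem, and the description of all Schur functions
that represent a given solution.
\end{abstract}

\maketitle

\section*{Introduction}

The commutant lifting theorem of Sz.-Nagy and Foia\c s \cite{SzF} was
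extended to row contractions by Popescu \cite{Po-isometric}. In one
variable, its hypotheses were weakened by Treil and Volberg \cite{TV}, by
Biswas, Foia\c s, and Frazho \cite{BFF}, and by Foia\c s, Frazho, and
Kaashoek \cite{FFK}. The generalized noncommutative commutant lifting
({\bf GNCL}) problem, introduced in \cite{Po}, contains all these
settings. The main lifting theorem of that paper
\cite[Theorem 4.2]{Po} describes the whole set of solutions. Our purpose
is to give an elementary proof of it.

For the one-variable problem, Frazho, ter Horst, and Kaashoek gave two
proofs of the description. The first \cite{FHK1} combines isometric
couplings with the realization theory of Schur functions; it treats the
case of isometric data first and then passes to the general case. The
second \cite{FHK2} uses harmonic majorants. The proof in \cite{Po}, which
is the only one we know in several variables, is of the second kind. It
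goes through sub-pluriharmonic curves, least pluriharmonic majorants, the
noncommutative Cayley transform, and a parametrization of all majorants
(Theorems 2.2, 2.3, 3.1, 3.3 and Lemma 4.1 of \cite{Po}). The proof below
needs none of these theories.

Let us fix the notation. We write $\FF_n^+$ for the set of words in the
letters $g_1,\ldots,g_n$, including the empty word $g_0$, and $|\alpha|$
and $\tilde\alpha$ for the length and the reverse of a word $\alpha$. The
full Fock space $F^2(H_n)$ has the orthonormal basis
$\{e_\alpha\}_{\alpha\in\FF_n^+}$, with $e_{g_0}=1$, and carries the
creation operators $S_ie_\alpha=e_{g_i\alpha}$ and
$R_ie_\alpha=e_{\alpha g_i}$. The direct sum of $n$ copies of a space or
an operator is marked by the superscript $(n)$. For a contraction $A$, we
set $D_A:=(I-A^*A)^{1/2}$ and let $\cD_A$ be the closure of its range.

The noncommutative ball $[B(\cZ)^n]_1$ over a Hilbert space $\cZ$ consists
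of the tuples $Z=(Z_1,\ldots,Z_n)$ with
$\|Z\|:=\|\sum_i Z_iZ_i^*\|^{1/2}<1$. We put
$Z_\alpha:=Z_{i_1}\cdots Z_{i_k}$ if $\alpha=g_{i_1}\cdots g_{i_k}$, and
$Z_{g_0}:=I$. A power series
$$
\Theta(Z)=\sum_{k=0}^\infty\sum_{|\alpha|=k}\Theta_{(\alpha)}\otimes Z_\alpha,
\qquad \Theta_{(\alpha)}\in B(\cE,\cY),
$$
is {\it free holomorphic} if the sum over $k$ converges in norm for every
$\cZ$ and every $Z\in[B(\cZ)^n]_1$. If all its values are contractions, it
belongs to the {\it Schur class} $\cS_{\bf ball}(B(\cE,\cY))$. We often
omit the argument $Z$, as well as identity factors in tensor products. We
also write
$$
\bZ:=[I_\cM\otimes Z_1,\ldots,I_\cM\otimes Z_n]:
\cM^{(n)}\otimes\cZ\to\cM\otimes\cZ,
$$
where the space $\cM$ is clear from the context. Thus $\|\bZ\|<1$.

In Section 1, we prove the statement on which everything rests. The
solutions of the {\bf GNCL} problem are to be described by the formula
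$\Theta=L(I-\bZ M)^{-1}$, where $\Psi=\col{L}{M}$ is a Schur function that
agrees with a given contraction $\Omega$ on a subspace $\cF$. This formula
and the lifting condition turn out to be, respectively,
$$
\Theta=[I,\ \Theta\bZ]\,\Psi
\qquad\text{and}\qquad
\Theta|_\cF=[I,\ \Theta\bZ]\,\Omega.
$$
So the second equation is a restriction of the first, and the task is to
extend its solution $\Omega$ to a solution $\Psi$. If the operator
$\Gamma$ formed by the coefficients of $\Theta$ is a coisometry, a {\it
constant} extension exists. In general, we complete $\Gamma$ to a
coisometry, take a constant extension, and eliminate the added variables.

In Section 2, we deduce Popescu's theorem (Theorem \ref{main}), and then
its one-to-one version for the noncommutative commutant lifting theorem
\cite[Theorem 4.8]{Po}. Section 3 is a supplement which the first two
sections do not use. There we recover the description
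\cite[Theorems 3.3 and 4.5]{Po} of all Schur functions that represent a
given solution.

Several of the ingredients are known. The reduction to $\Omega$ is taken
from \cite{FFK}, \cite{FHK3}, and \cite{Po}. Without the constraint on
$\cF$, the representation of $\Theta$ goes back to Sarason \cite{Sa}, and
in commuting variables it has been derived from Leech's factorization
theorem (see \cite{ABK} and the discussion in \cite{AHMR}). Lemma
\ref{extension} is an easy case of Parrott's theorem \cite{Pa}. The
elimination step is the usual transfer function construction, as in
lurking isometry proofs of Leech's theorem (see \cite[Theorem 3.16]{BB}).
The closest earlier argument is that of \cite{FHK1}, where a transfer
function is extracted from an isometric coupling
\cite[Lemma 2.4]{FHK1}. Our contribution is to obtain the required system
matrix from the given solution in one step, for arbitrary data and any
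$n$, and to check its properties on the linear equation.

\section{A linear equation in the unit ball of $H^2_{\bf ball}$}

In this section we solve the equation $\Theta=[I,\ \Theta\bZ]\Psi$ with
$\Psi$ prescribed on a subspace. We begin with some rules of calculation.

If $\Theta$ is free holomorphic, then $\lambda\mapsto\Theta(\lambda Z)$ is
analytic for $|\lambda|\,\|Z\|<1$, and its Taylor coefficients are the
homogeneous parts of $\Theta(Z)$. Hence products of free holomorphic
functions are free holomorphic, and so is the inverse of one whose values
are all invertible; their coefficients are computed as for formal power
series. The values determine the coefficients, since
\begin{equation}\label{vacuum}
\Theta(rR_1,\ldots,rR_n)(x\otimes1)
=\sum_{\alpha\in\FF_n^+}r^{|\alpha|}\Theta_{(\alpha)}x\otimes e_{\tilde\alpha},
\qquad x\in\cE,\ 0\le r<1.
\end{equation}

Fix a Hilbert space $\cY$ and set $\cN:=\cY\otimes F^2(H_n)$. Define
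$E:\cY\to\cN$ by $Ey=y\otimes1$, and let
$\bS:=[S_1,\ldots,S_n]:\cN^{(n)}\to\cN$. Then
\begin{equation}\label{cuntz}
EE^*+\bS\bS^*=I_\cN.
\end{equation}
Any bounded operator $\Gamma:\cE\to\cN$ has the form
$\Gamma x=\sum_\alpha\Theta_{(\alpha)}x\otimes e_{\tilde\alpha}$, where
$\sum_\alpha\Theta_{(\alpha)}^*\Theta_{(\alpha)}=\Gamma^*\Gamma$. Writing
$\sum_{|\alpha|=k}\Theta_{(\alpha)}\otimes Z_\alpha$ as a row times a
column shows that its norm is at most $\|Z\|^k\|\Gamma\|$. These
coefficients therefore define a free holomorphic function
$\widehat\Gamma$, and $\Gamma$ is called its {\it symbol}. The functions
with bounded symbol form the Hardy space $H^2_{\bf ball}$, normed by
$\|\widehat\Gamma\|_2:=\|\Gamma\|$. The map $\Gamma\mapsto\widehat\Gamma$
is linear and injective, and a look at the coefficients gives
\begin{equation}\label{rules}
\widehat E=I,\qquad \widehat{\Gamma X}=\widehat\Gamma X,\qquad
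\widehat{S_i\Gamma}=\widehat\Gamma Z_i
\end{equation}
for any bounded operator $X$ into $\cE$. In particular, if
$\Theta=\widehat\Gamma$, then $[E,\ \bS\Gamma^{(n)}]$ is the symbol of
$[I,\ \Theta\bZ]$.

\begin{lemma}\label{extension}
Let $U:\cM\to\cN$ and $U':\cM'\to\cN$ be coisometries, let $\cF$ be a
subspace of $\cM$, and let $\Omega:\cF\to\cM'$ be a contraction with
$U'\Omega=U|_\cF$. Then $\Omega$ extends to a contraction $W:\cM\to\cM'$
with $U'W=U$.
\end{lemma}

\begin{proof}
Let $P:=I-U^*U$ and $P':=I-U'^*U'$ be the orthogonal projections onto
$\ker U$ and $\ker U'$. For $f\in\cF$,
$$
\|P'\Omega f\|^2=\|\Omega f\|^2-\|Uf\|^2\le\|f\|^2-\|Uf\|^2=\|Pf\|^2.
$$
So there is a contraction $N:\ker U\to\ker U'$ with $NPf=P'\Omega f$ for
$f\in\cF$; take it to be zero on the orthogonal complement of $P\cF$. Set
$W:=U'^*U+NP$. Then $U'W=U$ and
$\|Wv\|^2=\|Uv\|^2+\|NPv\|^2\le\|v\|^2$. For $f\in\cF$, we have
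$Wf=U'^*U'\Omega f+P'\Omega f=\Omega f$.
\end{proof}

Now let $\cF$ be a closed subspace of $\cE$, and let
$\Omega=\col{\Omega_1}{\Omega_2}:\cF\to\cY\oplus\cE^{(n)}$ be a
contraction. Denote by $\cS^\Omega_{\bf ball}$ the set of all
$\Psi=\col{L}{M}$ in $\cS_{\bf ball}(B(\cE,\cY\oplus\cE^{(n)}))$ with
$\Psi|_\cF=\Omega$, that is,
$\Psi(Z)|_{\cF\otimes\cZ}=\Omega\otimes I_\cZ$ for all $Z$. Since
$\|\bZ M\|<1$, the equation
\begin{equation}\label{linear}
\Theta=[I,\ \Theta\bZ]\,\Psi=L+\Theta\bZ M
\end{equation}
has exactly one solution for each such $\Psi$, namely the free holomorphic
function $\Theta=L(I-\bZ M)^{-1}$.

\begin{theorem}\label{core}
For a free holomorphic function $\Theta$ with coefficients in
$B(\cE,\cY)$, the following statements are equivalent:
\begin{enumerate}
\item[(i)] $\Theta$ has a contractive symbol $\Gamma$, and
\begin{equation}\label{constraint}
\Gamma|_\cF=[E,\ \bS\Gamma^{(n)}]\,\Omega;
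\end{equation}
\item[(ii)] $\Theta=L(I-\bZ M)^{-1}$ for some
$\Psi=\col{L}{M}\in\cS^\Omega_{\bf ball}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (ii). Take $Z=(rR_1,\ldots,rR_n)$ with $0<r<1$, let $x\in\cE$, and
put $u:=(I-\bZ M)^{-1}(x\otimes1)$. Then $u=x\otimes1+\bZ Mu$, and the two
terms are orthogonal, so $\|u\|^2\le\|x\|^2+\|Mu\|^2$. By \eqref{vacuum},
$$
\sum_\alpha r^{2|\alpha|}\|\Theta_{(\alpha)}x\|^2=\|Lu\|^2
\le\|u\|^2-\|Mu\|^2\le\|x\|^2.
$$
Letting $r\to1$, we see that $\Theta$ has a contractive symbol $\Gamma$.
Restricting \eqref{linear} to $\cF$ and passing to symbols gives
\eqref{constraint}.

Conversely, assume (i). Put $D_*:=(I_\cN-\Gamma\Gamma^*)^{1/2}$ and
$\Xi:=\widehat{D_*}$. By \eqref{cuntz}, both of the rows
\begin{align*}
U&:=[\Gamma,\ D_*]:\cE\oplus\cN\to\cN,\\
U'&:=[E,\ \bS\Gamma^{(n)},\ \bS D_*^{(n)}]:
(\cY\oplus\cE^{(n)})\oplus\cN^{(n)}\to\cN
\end{align*}
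are coisometries, and \eqref{constraint} says that $U'\Omega=U|_\cF$.
Lemma \ref{extension} provides a contraction
$$
W=\begin{bmatrix}W_{11}&W_{12}\\W_{21}&W_{22}\end{bmatrix}:
\cE\oplus\cN\to(\cY\oplus\cE^{(n)})\oplus\cN^{(n)}
$$
with $W_{11}|_\cF=\Omega$, $W_{21}|_\cF=0$, and $U=U'W$. By \eqref{rules},
the last relation reads
\begin{equation}\label{enlarged}
[\Theta,\ \Xi]=[I,\ \Theta\bZ,\ \Xi\bZ]\,W.
\end{equation}
Define the free holomorphic function
$$
\Psi:=W_{11}+W_{12}(I-\bZ W_{22})^{-1}\bZ W_{21}.
$$
Clearly, $\Psi|_\cF=\Omega$. Fix $Z\in[B(\cZ)^n]_1$ and
$u\in\cE\otimes\cZ$, and put $\xi:=(I-\bZ W_{22})^{-1}\bZ W_{21}u$ and
$\eta:=W_{21}u+W_{22}\xi$. Then
$$
W(u\oplus\xi)=\Psi u\oplus\eta\qquad\text{and}\qquad\xi=\bZ\eta.
$$
Taking norms, we get
$\|\Psi u\|^2\le\|u\|^2+\|\bZ\eta\|^2-\|\eta\|^2\le\|u\|^2$, so
$\Psi\in\cS^\Omega_{\bf ball}$. Applying \eqref{enlarged} to $u\oplus\xi$,
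we get
$$
\Theta u+\Xi\xi=[I,\ \Theta\bZ]\Psi u+\Xi\bZ\eta.
$$
The terms containing $\Xi$ cancel. What remains is \eqref{linear}, which
proves (ii).
\end{proof}

The case $\cF=\{0\}$ is the Schur type representation of
\cite[Corollary 3.4]{Po}.

\begin{corollary}
The closed unit ball of $H^2_{\bf ball}$, with coefficients in
$B(\cE,\cY)$, consists of the functions $L(I-\bZ M)^{-1}$ with
$\col{L}{M}\in\cS_{\bf ball}(B(\cE,\cY\oplus\cE^{(n)}))$.
\end{corollary}

\section{The contractive interpolants of a lifting data set}

In this section we state the {\bf GNCL} problem and observe that it is an
instance of equation \eqref{constraint}. We then specialize to the
noncommutative commutant lifting theorem.

Let $T=(T_1,\ldots,T_n)$ be a row contraction on $\cH$. Let $\Delta_T$ be
the square root of $[\delta_{ij}I-T_i^*T_j]_{n\times n}$ on $\cH^{(n)}$,
and let $\cD$ be the closure of its range. We use the notation of
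Section 1 with $\cY=\cD$. As in \cite{Po}, the minimal isometric dilation
$V=(V_1,\ldots,V_n)$ of $T$ is taken in its standard form on
$\cK:=\cH\oplus[\cD\otimes F^2(H_n)]$, which is determined by
\begin{equation}\label{dilation}
\sum_{i=1}^nV_i(h_i\oplus\xi_i)=\sum_{i=1}^nT_ih_i\ \oplus\
\Big(E\Delta_T(\oplus_ih_i)+\sum_{i=1}^nS_i\xi_i\Big).
\end{equation}
A {\it data set} $\{A,T,V,C,Q\}$ consists of $T$, $V$, a contraction
$A:\cX\to\cH$, and operators $C_i,Q_i\in B(\cG_i,\cX)$ such that
\begin{equation}\label{data}
[\delta_{ij}C_i^*C_j]_{n\times n}\le[Q_i^*Q_j]_{n\times n},\qquad
T_iAC_i=AQ_i,\quad i=1,\ldots,n.
\end{equation}
The {\bf GNCL} problem asks for the contractions $B:\cX\to\cK$ with
$$
P_\cH B=A,\qquad V_iBC_i=BQ_i,\quad i=1,\ldots,n.
$$

For $y=\oplus_iy_i\in\oplus_i\cG_i$, write $Qy:=\sum_iQ_iy_i$. By
\eqref{data},
\begin{equation}\label{estimate}
\begin{split}
\|D_AQy\|^2&\ge\sum_i\|C_iy_i\|^2-\Big\|\sum_iT_iAC_iy_i\Big\|^2\\
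&=\|\Delta_T(\oplus_iAC_iy_i)\|^2+\sum_i\|D_AC_iy_i\|^2.
\end{split}
\end{equation}
Let $\cF\subset\cD_A$ be the closure of the set of vectors $D_AQy$. By
\eqref{estimate}, the formula
\begin{equation}\label{omega}
\Omega D_AQy:=\begin{bmatrix}\Delta_T(\oplus_iAC_iy_i)\\
\oplus_iD_AC_iy_i\end{bmatrix}
\end{equation}
defines a contraction $\Omega:\cF\to\cD\oplus\cD_A^{(n)}$. From now on in
this section, $\cS^\Omega_{\bf ball}$ refers to this contraction, with
$\cE=\cD_A$. We can now prove the main result, which is
\cite[Theorem 4.2]{Po}.

\begin{theorem}\label{main}
Let $\{A,T,V,C,Q\}$ be a data set. The solutions of the {\bf GNCL} problem
are exactly the operators
\begin{equation}\label{B}
B=\begin{bmatrix}A\\ \Gamma D_A\end{bmatrix}:
\cX\to\cH\oplus[\cD\otimes F^2(H_n)],
\end{equation}
where $\Gamma$ is the symbol of
\begin{equation}\label{Theta}
\Theta(Z)=L(Z)\Big[I-\sum_{i=1}^n(I_{\cD_A}\otimes Z_i)M_i(Z)\Big]^{-1}
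\end{equation}
and the column $\Psi$ with entries $L,M_1,\ldots,M_n$ runs through
$\cS^\Omega_{\bf ball}$. Each function \eqref{Theta} lies in the closed
unit ball of $H^2_{\bf ball}$. A solution always exists.
\end{theorem}

\begin{proof}
An operator $B=\col{A}{B_0}$ is a contraction if and only if
$\|B_0x\|\le\|D_Ax\|$ for all $x\in\cX$. This means that $B$ has the form
\eqref{B} for a unique contraction
$\Gamma:\cD_A\to\cD\otimes F^2(H_n)$. The relations $V_iBC_i=BQ_i$ amount
to $\sum_iV_iBC_iy_i=BQy$ for all $y$. The first component of this
equation holds by \eqref{data}. By \eqref{dilation}, the second is
$$
E\Delta_T(\oplus_iAC_iy_i)+\sum_iS_i\Gamma D_AC_iy_i=\Gamma D_AQy.
$$
In view of \eqref{omega}, this is \eqref{constraint} on a dense subset of
$\cF$. Now apply Theorem \ref{core}. A solution exists because the
constant function $\Omega P_\cF$ belongs to $\cS^\Omega_{\bf ball}$.
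\end{proof}

The linear form \eqref{linear} also makes the uniqueness of the parameter
easy to check in the setting of \cite{Po-isometric}. The next result is
\cite[Theorem 4.8]{Po}; for $n=1$, see \cite{FHK1} and
\cite[Corollary 2.2]{FHK3}.

\begin{theorem}\label{NCLT}
Assume that $\cG_i=\cX$ and $C_i=I_\cX$ for each $i$, and that
$(Q_1,\ldots,Q_n)$ is a row isometry. Then \eqref{B} and \eqref{Theta}
define a bijection from $\cS^\Omega_{\bf ball}$ onto the set of solutions.
There is only one solution if and only if $\cF=\cD_A$ or
$\Omega\cF=\cD\oplus\cD_A^{(n)}$.
\end{theorem}

\begin{proof}
Here equality holds in \eqref{estimate}, so $\Omega$ is an isometry. By
\eqref{omega}, $\Omega_2$ has dense range in $\cD_A^{(n)}$. If
$\Psi\in\cS^\Omega_{\bf ball}$, then the contraction $\Psi(Z)$ is
isometric on $\cF\otimes\cZ$. Hence $\Psi(Z)^*\Psi(Z)$ fixes this
subspace, and taking adjoints gives
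\begin{equation}\label{adjoint}
\Omega^*\Psi=P_\cF.
\end{equation}
Suppose that two distinct elements of $\cS^\Omega_{\bf ball}$ give the
same $B$, hence the same $\Theta$. By \eqref{linear} and \eqref{adjoint},
their difference $\col{\ell}{m}$ satisfies
$$
\ell+\Theta\bZ m=0,\qquad\Omega_1^*\ell+\Omega_2^*m=0.
$$
Let $\alpha$ be a shortest word at which the difference has a nonzero
coefficient. The series $\Theta\bZ m$ has no terms of degree at most
$|\alpha|$, so the first equation gives $\ell_{(\alpha)}=0$. Since
$\Omega_2^*$ is injective, the second gives $m_{(\alpha)}=0$, a
contradiction.

Finally, by \eqref{adjoint}, the elements of $\cS^\Omega_{\bf ball}$ are
the direct sums $\Omega\oplus\Psi_1$ with $\Psi_1$ arbitrary in
$\cS_{\bf ball}(B(\cD_A\ominus\cF,\ker\Omega^*))$. There is only one such
$\Psi_1$ precisely when one of these two spaces is zero.
\end{proof}

\section{The Schur functions representing a given solution}

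For general data, different Schur functions may give the same solution. In
this section we determine all of them. We follow the outline of
\cite{FHK2} and \cite{Po}, but replace the theory of majorants by a
computation with polynomials.

We return to the setting of Theorem \ref{core} and work with formal power
series. A series $\Psi$ acts, as
$\sum_\alpha\Psi_{(\alpha)}\otimes R_\alpha$, on formal sums
$h=\sum_\beta h_\beta\otimes e_\beta$ with vector coefficients, and this
action respects products. Finite sums are called polynomials, and $P_m$
denotes truncation to words of length at most $m$. We use the following
standard form of the noncommutative von Neumann inequality
\cite{Po-von}, \cite{Po-holomorphic}, \cite{Po-pluriharmonic}: {\it a
formal power series $\Psi$ with operator coefficients is in the Schur
class if and only if $\|\Psi u\|\le\|u\|$ for every polynomial $u$.}

A series with zero constant term can be written uniquely as $\bZ M$, by
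sorting words according to their first letter. Hence, for a given
$\Theta$, the formulas
\begin{equation}\label{G}
G=(I-\bZ M)^{-1},\qquad L=\Theta G^{-1}
\end{equation}
match the formal solutions $\Psi=\col{L}{M}$ of \eqref{linear} bijectively
with the series $G$ with coefficients in $B(\cE)$ and $G_{(g_0)}=I$.

\begin{lemma}\label{polynomial}
Let $\Theta=\widehat\Gamma$ be in $H^2_{\bf ball}$, and let $\Psi$ and $G$
be related by \eqref{G}. Then $\Psi$ is in the Schur class if and only if
$\|\Theta h\|^2+\|h\|^2\le2\re\langle Gh,h\rangle$ for every polynomial
$h$.
\end{lemma}

\begin{proof}
Note that $\Theta h=\sum_\beta S_\beta\Gamma h_\beta$ has finite norm. For
$m\ge1$, the map $h\mapsto u:=P_mGh$ is a bijection of the polynomials of
degree at most $m$. By \eqref{G}, we have $P_{m-1}Lu=P_{m-1}\Theta h$ and
$u-h=[R_1,\ldots,R_n]P_{m-1}Mu$. Since $[R_1,\ldots,R_n]$ is an isometry,
\begin{align*}
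\|u\|^2-\|P_{m-1}\Psi u\|^2
&=\|u\|^2-\|u-h\|^2-\|P_{m-1}\Theta h\|^2\\
&=2\re\langle Gh,h\rangle-\|h\|^2-\|P_{m-1}\Theta h\|^2.
\end{align*}
Let $m\to\infty$, with $h$ fixed for the necessity and with $u$ fixed for
the sufficiency.
\end{proof}

For a bounded operator $\Gamma:\cE\to\cN$, put
$$
G_\Gamma:=\Gamma^*\Big(I-\sum_{i=1}^nS_i^*\otimes Z_i\Big)^{-1}\Gamma
=\sum_\alpha\Gamma^*S_{\tilde\alpha}^*\Gamma\otimes Z_\alpha.
$$

\begin{theorem}\label{fiber}
Let $\Gamma$ be a contraction satisfying \eqref{constraint}, and let
$\Theta=\widehat\Gamma$. Then \eqref{G} and the formula
\begin{equation}\label{J}
G=G_\Gamma+D_\Gamma(I-\bZ\Phi)^{-1}D_\Gamma
\end{equation}
define a bijection from the set of all
$\Phi\in\cS_{\bf ball}(B(\cD_\Gamma,\cD_\Gamma^{(n)}))$ with
$\Phi D_\Gamma|_\cF=D_\Gamma^{(n)}\Omega_2$ onto the set of all
$\Psi\in\cS^\Omega_{\bf ball}$ with $\Theta=L(I-\bZ M)^{-1}$.
\end{theorem}

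\begin{proof}
We first disregard the conditions on $\cF$. We have
$S_\gamma^*S_\beta=0$ unless one of the words $\beta,\gamma$ is an initial
segment of the other. Expanding
$\|\sum_\beta S_\beta\Gamma h_\beta\|^2$ therefore gives
$$
\|\Theta h\|^2=2\re\langle G_\Gamma h,h\rangle
-\sum_\beta\|\Gamma h_\beta\|^2.
$$
Put $N:=G-G_\Gamma$, so that $N_{(g_0)}=D_\Gamma^2$. By Lemma
\ref{polynomial}, $\Psi$ is in the Schur class if and only if
\begin{equation}\label{positive}
\|D_\Gamma h\|^2\le2\re\langle Nh,h\rangle
\quad\text{for every polynomial } h.
\end{equation}
Taking $h=x\otimes1+y\otimes e_{\tilde\alpha}$ with $\alpha\ne g_0$, and
rescaling $x$ and $y$, we see that \eqref{positive} implies
$|\langle N_{(\alpha)}x,y\rangle|\le\|D_\Gamma x\|\,\|D_\Gamma y\|$. Then
$N=D_\Gamma G_1D_\Gamma$ for a unique series $G_1$ with coefficients in
$B(\cD_\Gamma)$. Its constant term is $I$, so $G_1=(I-\bZ\Phi)^{-1}$ for a
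unique series $\Phi$. For $N$ of this form, \eqref{positive} is equivalent
by density to $\|k\|^2\le2\re\langle G_1k,k\rangle$ for all
$\cD_\Gamma$-valued polynomials $k$. By Lemma \ref{polynomial}, applied to
the zero function, this says that $\Phi$ is in the Schur class. Thus
\eqref{J} matches the Schur functions $\Phi$ bijectively with the Schur
solutions $\Psi$ of \eqref{linear}.

Now let $\iota:\cF\to\cE$ be the inclusion. By \eqref{constraint}, we have
$\Theta(\iota-\bZ\Omega_2)=\Omega_1$, while $L=\Theta(I-\bZ M)$. So
$\Psi\iota=\Omega$ if and only if $M\iota=\Omega_2$, that is,
\begin{equation}\label{restriction}
G(\iota-\bZ\Omega_2)=\iota.
\end{equation}
Multiplying \eqref{constraint} by $\bS^*$ gives
$\bS^*\Gamma\iota=\Gamma^{(n)}\Omega_2$. Hence
$\Gamma(\iota-\bZ\Omega_2)=(I-\sum_iS_i^*\otimes Z_i)\Gamma\iota$, and so
$G_\Gamma(\iota-\bZ\Omega_2)=\Gamma^*\Gamma\iota$. Therefore
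\eqref{restriction} is equivalent to
$$
D_\Gamma(I-\bZ\Phi)^{-1}D_\Gamma(\iota-\bZ\Omega_2)=D_\Gamma^2\iota.
$$
Cancel $D_\Gamma$, which is injective on $\cD_\Gamma$, and multiply by
$I-\bZ\Phi$. The condition becomes
$\Phi D_\Gamma\iota=D_\Gamma^{(n)}\Omega_2$, as required.
\end{proof}

The bijection in Theorem \ref{fiber} is the map $J_\Gamma$ of \cite{Po},
since the auxiliary function $F$ used there equals $2G-I$. With
$\cF=\{0\}$ we obtain \cite[Theorem 3.3]{Po}, and with $\Omega$ given by
\eqref{omega} we obtain \cite[Theorem 4.5]{Po}.

\end{document}
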